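# NO SCALAR HAIR ON STATIC BLACK HOLES, SPHERICAL OR NOT

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study static, asymptotically flat black holes with any number of scalar fields, an arbitrary curvature coupling $F(\Phi)R$, and arbitrary non-negative kinetic term and potential. No spatial symmetry is assumed. The horizon may be disconnected or degenerate, $F$ may change sign, and only the metric is required to be regular at the horizon. We prove that either the spacetime is Schwarzschild, or the stress tensor diverges at a horizon under every smooth regularization of the fields. This extends the objection of Sudarsky and Zannias from one hairy solution to all of them. It also proves their conjecture for these theories, in a stronger form:

**With a non-negative potential, no static black hole has scalar hair, whether or not it is spherical.**

---

Consider scalar fields $\Phi^I$ in four dimensions, with values in an arbitrary target manifold. In units $8\pi G=1$ and signature $(-+++)$, the action is

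$$S=\int\sqrt{-g}\,d^4x\left[\tfrac12F(\Phi)R-\tfrac12K_{IJ}(\Phi)\nabla_m\Phi^I\nabla^m\Phi^J-V(\Phi)\right],\tag{1}$$

with $F$, $K_{IJ}$ and $V$ smooth. Writing $k_{mn}=K_{IJ}\nabla_m\Phi^I\nabla_n\Phi^J$, the gravitational field equations read

$$E_{mn}[\Phi]\equiv FR_{mn}-k_{mn}-\nabla_m\nabla_nF-g_{mn}\left(V+\tfrac12\Box F\right)=0.\tag{2}$$

We assume throughout that

$$K_{IJ}\ \text{is positive semidefinite},\qquad V\ge0.\tag{3}$$

No sign is imposed on $F$. The standard example is one field with $K=1$ and $F=1-\xi\Phi^2$.

For $\xi=1/6$ and $V=0$ there is the solution of Bocharova, Bronnikov, Melnikov and Bekenstein (BBMB) [1]. In ingoing coordinates, with the horizon at $r=0$, it is

$$ds^2=-\frac{r^2}{(r+r_0)^2}dv^2+2\,dv\,dr+(r+r_0)^2d\Omega^2,\qquad \Phi=\pm\frac{\sqrt6\,r_0}{r}.\tag{4}$$

The metric is smooth at the horizon but the field is not. Sudarsky and Zannias [2] evaluated the stress tensor there with two regularizations and obtained different singular answers. They concluded that (4) is not a genuine black hole, and conjectured that spherical black holes never have scalar hair. They also raised the question of what becomes of the uniqueness theorems when the field is not assumed bounded.

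The known theorems restrict either the symmetry or the theory. In spherical symmetry, hair is excluded for minimal coupling and any $V\ge0$ [3], and likewise for $\xi<0$ and $\xi\ge1/2$ [4]. A nonminimally coupled field with a pure mass term is treated in [5].

Without spherical symmetry, the theorems need a vanishing or special potential [6], or a sign condition such as $\Phi\,dV/d\Phi\ge0$ or convexity [7]. The recent theorems for stationary black holes in [8] still carry conditions of this type. Removing spherical symmetry for a general $V\ge0$ was left open in Heusler's review [9], even for minimal coupling. Arguments that use the Einstein frame also presuppose $F>0$, which fails for (4). For the conformal theory, the uniqueness theorem of [10] covers only the region outside the surface $F=0$.

We shall remove these restrictions together. By *hair* we mean any departure from the Schwarzschild solution with constant fields. By a *static configuration* we mean a smooth solution of (2) on $\mathbb R\times\Sigma$, with $\Sigma$ connected,

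$$g=-N^2dt^2+h,\qquad N>0,$$

and $N$, $h$, $\Phi$ independent of $t$. Outside a compact set, $\Sigma$ consists of one asymptotically flat end and a finite, nonzero number of horizon collars, defined as follows.

In the end, with Euclidean radius $\rho$ and some $\tau\in(\frac12,1)$, we require

$$h_{ij}-\delta_{ij},\ \ N-1,\ \ F-1=O_3(\rho^{-\tau}),\qquad h^{ij}k_{ij},\ \ V=O(\rho^{-2-2\tau}).\tag{5}$$

Here $O_j$ means that each of the first $j$ derivatives gains a factor $\rho^{-1}$. The bound on $V$ is the natural one. If $\Phi-\Phi_\infty=O_3(\rho^{-\tau})$ and $V(\Phi_\infty)=0$, the scalar equation gives $\partial V/\partial\Phi^I=O(\rho^{-2-\tau})$, and the bound follows by integration along rays.

A collar is a set $\{0<r\le\delta\}\times H$, where $H$ is a closed connected surface with coordinates $x^A$. On it, in terms of some $v=t+T(r,x)$, the metric has the Gaussian null form of a smooth Killing horizon [11]:

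$$g=-N^2dv^2+2\,dv\,(dr+r\beta_Adx^A)+\gamma_{AB}dx^Adx^B,\qquad N^2=2\kappa r+O(r^2).\tag{6}$$

The coefficients $N^2$, $\beta_A$, $\gamma_{AB}$ extend smoothly to $|r|\le\delta$, with $\gamma$ positive definite. The surface gravity $\kappa\ge0$ is constant on each $H$. *Nothing is assumed about $\Phi$ as $r\to0$.*

A *regularization* at a horizon is any family of smooth fields $\Phi_a(r,x)$ on $|r|\le\delta$ that converges as $a\to0$, in $C^1$ on compact subsets of $\{r\ne0\}$. The limit must be $\Phi$ for $r>0$, and is arbitrary for $r<0$. As in [2], the metric is held fixed. The two regularizations evaluated in [2] are of this kind.

Let $d\sigma$ be the area element of $H$ at $r=0$, and let $F_-=\max(-F,0)$.

**Theorem.** *Consider a static configuration of a theory satisfying (3).*

*(a) Suppose that at every horizon*

$$\lim_{r\to0}\ r\int_HF_-(r,x)\,d\sigma=0.\tag{7}$$

*Then $F\equiv1$, $V\equiv0$ and $k_{mn}\equiv0$ on $\Sigma$, and the spacetime is the exterior of a single Schwarzschild black hole. If $K+dF\otimes dF$ is positive definite, $\Phi$ is constant.*

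*(b) Suppose that (7) fails at some horizon. Then $k_{rr}$ is not integrable there, and there is a test function $\chi\ge0$ such that, for every regularization,*

$$\int\chi\,E_{rr}[\Phi_a]\,dr\,d\sigma\longrightarrow-\infty .$$

We begin at the horizon, with part (b). A prime denotes $\partial_r$, and $C$, $c$ denote positive constants that may change from line to line.

In (6) the field $\partial_r$ is null and affinely geodesic, so $E_{rr}=FR_{rr}-k_{rr}-F''$. Since $R_{rr}$ is smooth across $r=0$, so is the solution $y(r,x)$ of

$$y''=R_{rr}\,y,\qquad y(0,x)=1,\qquad y'(0,x)=0.$$

Decrease $\delta$ so that $y>0$ for $|r|\le\delta$. Any smooth field, whether or not it solves (2), satisfies

$$yE_{rr}=-y\,k_{rr}-(yF'-y'F)'.\tag{8}$$

For our solution, integration from $r>0$ to $\delta$ gives

$$y^2(F/y)'=(yF'-y'F)\big|_{r=\delta}+\int_r^\delta y\,k_{rr}\,dr.\tag{9}$$

This has two consequences. First, $k_{rr}\ge0$ implies $(F/y)'\ge-C$, so **$F$ is bounded above in every collar**. Second, if $\int k_{rr}\,dr\,d\sigma<\infty$, then $\int_H|(F/y)'|\,d\sigma$ is bounded in $r$. Hence $\int_H|F|\,d\sigma$ is bounded, and (7) holds.

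If (7) fails, we therefore have $\int k_{rr}\,dr\,d\sigma=\infty$. Take $\chi=\eta(r)\,y$, where $\eta\ge0$ is smooth, supported in $(-\delta,\delta)$, and equal to 1 near $r=0$. With $F_a=F(\Phi_a)$, eq. (8) gives

$$\int\chi E_{rr}[\Phi_a]\,dr\,d\sigma=-\int\chi\,k_{rr}[\Phi_a]\,dr\,d\sigma+\int\eta'\,(yF_a'-y'F_a)\,dr\,d\sigma.\tag{10}$$

The last integral has a finite limit, because $\eta'$ is supported away from the horizon. The first integrand on the right is non-negative, and its integral tends to $+\infty$ by Fatou's lemma. This proves (b).

We turn to (a), and assume (7) from now on. The proof has five steps. The first three show that $F>0$, that no horizon is degenerate, and that $F$ has enough regularity at the horizons. The last two bound the mass from both sides.

The lower bound adapts the doubling argument of Bunting and Masood-ul-Alam [12], in the form Bray used for his mass–capacity inequality [13]. That inequality has recently been applied, after a scalar-flat conformal change, to stationary vacuum black holes [14]. The upper bound uses the fact that $V\ge0$ lowers the Komar mass, which also underlies the spherical argument in [9]. What frees us from symmetry is that we compare the mass with a capacity, rather than with the horizon area and surface gravity.

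**1. The coupling function is positive.** Let $D$ and $\Delta$ be the connection and Laplacian of $h$, and let $n=N^{-1}\partial_t$. Then $k_{nn}=0$, and

$$R_{nn}=\frac{\Delta N}{N},\qquad n^mn^l\nabla_m\nabla_lF=-\frac{DN\cdot DF}{N},\qquad \Box F=\Delta F+\frac{DN\cdot DF}{N}.$$

The $nn$ component of (2) is thus $N\Delta F+3DN\cdot DF+2F\Delta N=-2NV$. In terms of $W=N^2F$ it becomes a Komar-type identity, valid for either sign of $F$:

$$\mathcal DW\equiv D^i(N^{-1}D_iW)=-2NV\le0.\tag{11}$$

We need the associated flux near a horizon. Completing the square in (6) gives $dt=dv-N^{-2}(dr+r\beta)$ and

$$h=\gamma+N^{-2}(dr+r\beta)^2.\tag{12}$$

Hence $h^{rr}=N^2+r^2\beta_A\beta^A$, $h^{rA}=-r\beta^A$ and $\sqrt h=\sqrt\gamma/N$, where the index on $\beta$ is raised with $\gamma$. Since $dt$ is closed,

$$r\beta_A(N^2)'-\partial_AN^2=N^2(r\beta_A)'.$$

It follows that

$$b\equiv N^{-2}h^{rj}\partial_jN^2=(N^2)'+r\beta^A(r\beta_A)'=2\kappa+O(r).$$

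For a locally Lipschitz function $Z$, the flux of $N^{-1}D(N^2Z)$ through a surface of constant $r$ is therefore, for almost every $r$,

$$J[Z](r)=\int_H\left(h^{rr}Z'-r\beta^A\partial_AZ+bZ\right)\sqrt\gamma\,d^2x.\tag{13}$$

Set $P[Z](r)=\int_Hh^{rr}Z\sqrt\gamma\,d^2x$. Integrate the middle term of (13) by parts on $H$, and use $(h^{rr}\sqrt\gamma)'=2\kappa\sqrt\gamma+O(r)$. The terms in $\kappa$ cancel, leaving

$$\big|J[Z]-P[Z]'\big|\le Cr\int_H|Z|\,d\sigma.\tag{14}$$

If $r\int_H|Z|\,d\sigma\to0$, then $P[Z]\to0$ as $r\to0$, because $h^{rr}=O(r)$. So, as an improper integral,

$$\frac1\epsilon\int_0^\epsilon J[Z]\,dr=\frac{P[Z](\epsilon)}{\epsilon}+o(1).\tag{15}$$

When $Z$ is bounded, the error is $O(\epsilon)$.

Now take $Z=F_-$, to which (15) applies by (7). The function $W_-=N^2F_-=\max(-W,0)$ vanishes near infinity. It is the maximum of two subsolutions of $\mathcal D$, so $\mu=\mathcal DW_-$ is a non-negative measure.

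Let $\zeta$ vanish for $r\le r_1$ in each collar, rise linearly to 1 at $r=\epsilon$, and equal 1 elsewhere. Then

$$\int\zeta\,d\mu=-\sum_H\frac1{\epsilon-r_1}\int_{r_1}^\epsilon J[F_-]\,dr.$$

Let $r_1\to0$. By (15) and $P[F_-]\ge0$, the $\mu$-measure of the complement of the sets $\{r<\epsilon\}$ is at most $o(1)$ as $\epsilon\to0$. Hence $\mu=0$.

Thus $W_-$ is a non-negative solution of an elliptic equation, and it vanishes on an open set. By the strong maximum principle it vanishes identically, so $W\ge0$. The same principle applied to (11), with $W\to1$ at infinity, gives $W>0$. We conclude that $0<F\le C$ on $\Sigma$.

**2. No horizon is degenerate.** By (11), $J[F]$ is a non-increasing function of $r$, so $J[F](\epsilon)$ is at most its average over $(0,\epsilon)$. Since $F$ is bounded, (15) gives

$$J[F](\epsilon)\le2\kappa\int_{r=\epsilon}F\sqrt\gamma\,d^2x+C\epsilon.\tag{16}$$

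Choose a regular value $w$ of $W$ with $0<w<\min_{r=\delta}W$. As $W\to0$ uniformly at the horizon, the part of $\{W=w\}$ in this collar is a nonempty compact surface. For small $\epsilon$, integrating (11) over $\{W<w,\ \epsilon<r<\delta\}$ gives

$$J[F](\epsilon)\ge\int_{W=w}N^{-1}|DW|\,dA>0.$$

The right side is independent of $\epsilon$. This contradicts (16) if $\kappa=0$, so $\kappa>0$ on every horizon.

**3. Behavior of $F$ at the horizons.** Insert (13) in (16). The terms in $\kappa$ cancel, and the tangential term is $O(r)$ after integration by parts. Therefore

$$\int_Hh^{rr}F'\sqrt\gamma\,d^2x\le Cr.$$

Now $F'\ge-C$, by (9) and the boundedness of $F$. Also $\kappa r\le h^{rr}\le Cr$ for small $r$. Hence

$$\int_H|F'|\,d\sigma\le C.\tag{17}$$

Put $r=s^2$, and write $N^2=s^2\alpha(s^2,x)$ with $\alpha$ smooth and positive. Then (12) becomes

$$h=\gamma+\alpha^{-1}(2\,ds+s\beta)^2,\qquad N=s\sqrt\alpha.\tag{18}$$

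This metric is smooth across $s=0$ and invariant under $s\to-s$. Two copies of $\Sigma$ therefore join along all the horizons to form a smooth, complete, connected manifold $(X,h)$ with two ends. "Even" and "odd" will refer to the reflection that exchanges the copies. The lapse extends to a smooth odd function, with $|DN|=\kappa$ at $s=0$.

In particular $\Delta N$ is smooth and odd, so $|\Delta N|\le C_1N$ in a collar. Choose $\lambda$ with $8\lambda\kappa^2>2C_1$. Then

$$\mathcal D(N^2+\lambda N^4)=(2+4\lambda N^2)\Delta N+8\lambda N|DN|^2>0$$

on some interval $0<s\le s_0$. For small $c$, the supersolution $W-c(N^2+\lambda N^4)$ is non-negative at $s=s_0$ and tends to zero as $s\to0$. It is therefore non-negative in between. Thus

$$c\le F\le C\quad\text{on }\Sigma.\tag{19}$$

**4. Two comparison functions.** Since $F>0$, we may introduce on $\Sigma$ the Einstein frame $\hat g=Fg$. Write

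$$\omega=F^{1/4},\qquad \hat h=\omega^4h,\qquad \hat N=\sqrt W.$$

Equation (2) becomes $\hat R_{mn}=\hat k_{mn}+\hat V\hat g_{mn}$, where

$$\hat k_{mn}=\frac{k_{mn}}F+\frac32\frac{\nabla_mF\nabla_nF}{F^2},\qquad\hat V=\frac V{F^2}.$$

With $\hat S$ the scalar curvature of $\hat h$, the static equations are

$$\hat\Delta\hat N=-\hat V\hat N,\qquad {\rm Ric}(\hat h)=\frac{\hat D\hat D\hat N}{\hat N}+\hat k+\hat V\hat h,\qquad \hat S=\hat h^{ij}\hat k_{ij}+2\hat V\ge0.\tag{20}$$

By (5), the quantities $\hat k_{ij}$, $\hat V$ and $\hat S$ are $O(\rho^{-2-2\tau})$. Our aim is to show that $\hat S\equiv0$.

We do not know that $\hat h$ is smooth at the horizons. We therefore work with the smooth operator $L=-8\Delta+S_h$ on $X$, where $S_h$ is the scalar curvature of $h$. On $\Sigma$, conformal covariance gives

$$L(\omega u)=\omega^5(-8\hat\Delta+\hat S)u,\qquad\text{and in particular}\qquad L\omega=\omega^5\hat S.$$

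Let $X_\ell$ and $\Sigma_\ell$ be the truncations of $X$ and $\Sigma$ at a large radius $\rho=\ell$. Let $\zeta\ge0$ be smooth and even on $X_\ell$, and zero on its boundary. We claim that

$$\int_{\Sigma_\ell}\omega L\zeta=\int_{\Sigma_\ell}\zeta\,\omega^5\hat S-8\oint_{\rho=\ell}\omega\,\partial_\nu\zeta,\tag{21}$$

where $\nu$ is the outward unit normal and the measures are those of $h$.

To see this, apply Green's formula with the sets $\{s<\epsilon\}$ removed. The extra boundary terms are integrals of $\omega\,\partial_\nu\zeta-\zeta\,\partial_\nu\omega$ over $s=\epsilon$. Each of their three parts is $O(\epsilon)$:

- We have $\partial_\nu\zeta=O(\epsilon)$ because $\zeta$ is even, and $\omega$ is bounded.
- By (17) and (19), $\int_H|\partial_s\omega|\,d\sigma\le C\epsilon\int_H|F'|\,d\sigma\le C\epsilon$.
- By (18), the tangential components $\nu^A$ are smooth and vanish at $s=0$. The term containing $\partial_A\omega$ is therefore $O(\epsilon)$ after integration by parts on $H$.

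Letting $\epsilon\to0$ proves (21).

Take for $\zeta$ the positive first Dirichlet eigenfunction of $L$ on $X_\ell$. It is even, and $\partial_\nu\zeta<0$ at $\rho=\ell$ by Hopf's lemma. Equation (21) then shows that the first eigenvalue is positive. Hence the Dirichlet problem for $L$ is uniquely solvable on $X_\ell$, and the maximum principle holds on both $X_\ell$ and $\Sigma_\ell$.

Let $Lp_\ell=Lq_\ell=0$ on $X_\ell$, with $p_\ell$ even, $q_\ell$ odd, and $p_\ell=q_\ell=\omega$ on the sphere $\rho=\ell$ of $\Sigma$. The maximum principle gives $|q_\ell|\le p_\ell$ on $X_\ell$, and $q_\ell\ge0$ on $\Sigma_\ell$.

We also have $p_\ell\le\omega$. Indeed, take a smooth $\psi\ge0$ compactly supported in the interior of $\Sigma_\ell$, and extend it evenly. Solve $L\zeta=\psi$ with zero boundary values, so that $\zeta$ is even and non-negative. Subtracting Green's formula for $p_\ell$ from (21) gives

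$$\int_{\Sigma_\ell}(\omega-p_\ell)\psi=\int_{\Sigma_\ell}\zeta\,\omega^5\hat S\ge0,$$

and $\psi$ was arbitrary.

On $\Sigma_\ell$, both $p_\ell/\omega$ and $q_\ell/\omega$ solve $8\hat\Delta u=\hat Su$. Fix a large $\rho_0$. The function $1-(\rho_0/\rho)^\tau$ is a subsolution of this equation for $\rho\ge\rho_0$. This is because its Laplacian is $\tau(1-\tau)\rho_0^\tau\rho^{-2-\tau}(1+O(\rho^{-\tau}))$, which dominates $\hat S$. Comparing at $\rho=\rho_0$ and $\rho=\ell$, we find that it lies below $q_\ell/\omega$.

By interior elliptic estimates, a subsequence converges as $\ell\to\infty$ to smooth solutions of $Lp=Lq=0$ on $X$, with $p$ even and $q$ odd. They satisfy

$$0\le q\le p\le\omega\ \ \text{on }\Sigma,\qquad q/\omega\ge1-(\rho_0/\rho)^\tau\ \ \text{for }\rho\ge\rho_0.\tag{22}$$

The strong maximum principle gives $p>0$ on $X$. Schauder estimates on large annuli show that $p/\omega$ and $q/\omega$ are $1+O_2(\rho^{-\tau})$.

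**5. The two bounds on the mass.** Let $u$ be any of $\hat N$, $p/\omega$, $q/\omega$. Its Euclidean Laplacian is $O(\rho^{-2-2\tau})$, which is integrable. Hence the limit

$$m[u]=\frac1{4\pi}\lim_{\rho\to\infty}\oint\partial_\rho u\,dA\tag{23}$$

exists, and the spherical mean of $u$ is $1-m[u]/\rho+o(1/\rho)$. In particular, $u_1\le u_2$ implies $m[u_1]\ge m[u_2]$.

Let $M$ be the ADM mass of $\hat h$, in units of length. It equals the Komar mass $m[\hat N]$ [15]. To check this under (5), use the formula [16]

$$M=-\frac1{8\pi}\lim_{\rho\to\infty}\oint\left({\rm Ric}(\hat h)-\tfrac12\hat S\hat h\right)(\rho\,\partial_\rho,\nu)\,dA.$$

By (20), the integrand is $\rho\,\partial_\rho^2\hat N+O(\rho^{-1-2\tau})$. The bound on the Euclidean Laplacian of $\hat N$ gives

$$\rho\oint\partial_\rho^2\hat N\,dA=-2\oint\partial_\rho\hat N\,dA+O(\rho^{1-2\tau}).$$

Since $\tau>\frac12$, we obtain $M=m[\hat N]$.

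For the upper bound, (20) and (22) give

$$\hat\Delta\left(\hat N-\frac q\omega\right)=-\hat V\hat N-\frac{\hat S\,q}{8\,\omega}\le0.$$

The difference $\hat N-q/\omega$ tends to zero at infinity. It also tends to zero at every horizon, by (19) and the vanishing of $N$ and $q$ there. Hence $\hat N\ge q/\omega$, and

$$M\le m[q/\omega].\tag{24}$$

For the lower bound we use the positive mass theorem [17]:

*Let a complete, smooth Riemannian three-manifold consist of a compact set and finitely many ends, in each of which the metric is $\delta_{ij}+O_2(\rho^{-\tau})$ with $\tau>\frac12$. If its scalar curvature is non-negative and integrable, then every end has non-negative ADM mass.*

For $0<\theta<1$ put $\varphi=(p+\theta q)/(1+\theta)$. This function is positive on $X$, since $|q|\le p$. As $L\varphi=0$, the smooth metric $\varphi^4h$ has zero scalar curvature.

In the ends this metric equals $(\varphi/\omega)^4\hat h$, with $\omega$ extended evenly. The ratio $\varphi/\omega$ tends to 1 in the original end, and to $(1-\theta)/(1+\theta)>0$ in the other. The metric is therefore complete and asymptotically flat in both ends, after a rescaling of the coordinates in the second. The mass of the original end is

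$$M-\frac2{1+\theta}\Big(m[p/\omega]+\theta\,m[q/\omega]\Big)\ge0.$$

Letting $\theta\to1$, we find

$$M\ge m[p/\omega]+m[q/\omega].\tag{25}$$

Together, (24) and (25) give $m[p/\omega]\le0$. Now consider $z=1-p/\omega$. It is non-negative by (22), tends to zero at infinity, and satisfies

$$\hat\Delta z=-\frac{\hat S\,p}{8\,\omega}\le0.\tag{26}$$

Suppose $z\not\equiv0$, so that $z>0$ on $\Sigma$. The function $\rho^{-1}+\rho^{-1-\tau/2}$ is $\hat h$-subharmonic for large $\rho$. The maximum principle then gives $z\ge c/\rho$ there, so $m[p/\omega]\ge c>0$. This is a contradiction.

Thus $z\equiv0$, and (26) gives $\hat S\equiv0$. Every term of $\hat S$ in (20) is non-negative, so $V=0$, $k_{mn}=0$ and $DF=0$ on $\Sigma$. By (5), $F\equiv1$. If $K+dF\otimes dF$ is positive definite, it follows that $D\Phi=0$.

Equation (2) now says that the spacetime is vacuum. By (18), $h$ and $N$ are smooth up to a nonempty compact boundary on which $N=0$. The static vacuum uniqueness theorem states that such an asymptotically flat solution is the exterior of one Schwarzschild black hole. It does not assume a connected boundary ([12]; see [18] for the fall-off (5)). This completes the proof. ∎

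Condition (7) holds automatically in many cases:

- It holds whenever $F$ is bounded below, and so whenever the fields stay in a compact subset of the target. For $F=1-\xi\Phi^2$ this excludes bounded hair for every real $\xi$ and every $V\ge0$. This includes the interval $0<\xi<1/2$ left open in [4].
- For minimally coupled fields with any target, and for $\xi<0$, no condition on the fields at the horizon is needed. For $\xi>0$ it suffices that $r\int_H\Phi^2d\sigma\to0$. For static black holes, this answers the question in [2] about unbounded fields.
- It holds whenever $K=0$, by (9). This covers $f(R)$ gravity, where $F=df/dR$ and $2V=R\,df/dR-f$. If $R\,df/dR\ge f$, the only static black hole obeying (5) is Schwarzschild, and no convexity of $f$ is needed.

The BBMB solution shows that alternative (b) does occur. There $W=(r-r_0)/(r+r_0)$ tends to $-1$ at the horizon instead of to $0$, which is how it escapes step 1. The failure found in [2] is thus not caused by the two regularizations chosen there. Every regularization fails, and it fails for every other hairy configuration as well. We have not classified the configurations of type (b). Following [2], we count a configuration as a genuine black hole only if the field equations hold across the horizon, at least after regularization. For the theories (1), (3), the theorem then says:

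**Every genuine static, asymptotically flat black hole is a Schwarzschild black hole.**

Some restriction on the theory is necessary. Regular hairy black holes exist when $V$ takes negative values [19], and when the scalar couples to the Gauss–Bonnet invariant [20]. They also exist when the black hole rotates and a complex field has a time-dependent phase [21].

Within (3), the mechanism has a simple physical reading. Positive energy density raises the mass above the capacity of the horizon, as in (25). In the Einstein frame, static field gradients do not source the lapse, and a positive potential sources it repulsively. This keeps the mass at or below the capacity, as in (24). Only the vacuum meets both requirements.
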